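# A short proof of the outlier estimates for spiked multiplicative random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding and Ji located the outliers of $\widehat A^{1/2}U\widehat BU^*\widehat A^{1/2}$, with $U$ Haar unitary or orthogonal, at optimal rates down to the BBP transition. Their proof imports an edge local law and then runs a four-step counting and deformation argument. We give a short, self-contained proof under the same assumptions. The local law follows from one integration by parts identity on the group, and each outlier is located by evaluating one inertia inequality at two points. The same tools give eigenvalue sticking and the estimates for outlier and non-outlier eigenvectors.

**Keywords:** free multiplicative convolution, spiked model, local laws, inertia.

## 1. Introduction

In principal component analysis, a few large population eigenvalues must be detected through high dimensional noise. When the noise is rotationally invariant, a natural data matrix is $\widehat A^{1/2}U\widehat B^{1/2}$. Here $U$ is Haar distributed, and $\widehat A,\widehat B$ are finite rank perturbations of positive matrices $A,B$. This paper concerns its leading singular values and vectors.

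### 1.1. Earlier work on finite rank deformations

A spike creates an outlier once it passes a threshold, as Baik, Ben Arous and Péché [1] showed for Wishart matrices. For invariant models, the limits of the outliers were found in [4]. Ding and Ji [10] obtained optimal rates, allowing degenerate spikes and spikes near the threshold. Their Theorem 3.3 is our Theorem 3.1.

Their proof has two layers. The first is the local law of [9], which adapts the partial randomness decomposition and fluctuation averaging of Bao, Erdős and Schnelli [2] and uses the edge analysis of [13]. The second follows [5, 11, 15]. It constructs permissible regions, applies Rouché's theorem to well separated spikes, deforms these into the given ones, and treats the remaining eigenvalues separately.

### 1.2. An overview of the argument

We replace both layers.

* **The local law.** Voiculescu's $S$-transform rule [19] is a scalar equation $\theta(t)=z$. We show that the defect $\theta(t)-z$ of the empirical transform $t$ is, up to a small error, a divergence on the group. Its moments then obey a closed inequality. The gain needed at the edge comes from the factor $\theta'(t)$ in the chain rule. No resolvent entry has to be estimated first.
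* **The outliers.** Sylvester's law of inertia bounds the number of eigenvalues above any given point. The bound does not depend on whether the spikes are separated.

No result on random matrices is quoted. We use the existence of the subordination functions, which enters the statements, and textbook analysis.

Several ideas are borrowed. The Schwinger–Dyson equations for Haar matrices appear in [14, 18], and Stein's method for their concentration in [8]. Estimating high moments of the defect of a self-consistent equation is the method of Lee and Schnelli [17]; our use of it is closest to [6, 7]. That a particular combination of two fluctuating quantities is small at the edge was discovered in [2]. The inertia formula is Haynsworth's [12], and a related count, which follows the eigenvalues of a small resolvent matrix, appears in [16]. The eigenvector proofs use the resolvent bound and the contour integral of [5].

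Sections 2 and 3 state the model and the results. Section 4 proves the local law. Sections 5 and 6 treat eigenvalues and eigenvectors. The proof of the main theorem is complete at the end of Section 5.2.

**Conventions.** We write $\operatorname{tr}=N^{-1}\operatorname{Tr}$, and $\operatorname{ind}H$ for the number of negative eigenvalues of $H$. The symbols $\lesssim$ and $\asymp$ hide constants independent of $N$. An event holds *with high probability* if its probability exceeds $1-N^{-D}$ for every $D$ and all large $N$. We write $X\prec Y$ if, for every $\epsilon>0$, $|X|\le N^\epsilon Y$ with high probability. The $L^p$ norm of a random variable is $\|\cdot\|_p$. Throughout, $\epsilon>0$ is arbitrarily small.

## 2. The spiked multiplicative model

### 2.1. Notation and assumptions

Let $A=\operatorname{diag}(a_i)$ and $B=\operatorname{diag}(b_j)$ be positive $N\times N$ matrices with empirical spectral distributions $\mu_A,\mu_B$. Let $U$ be Haar distributed on $U(N)$ or $O(N)$.

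**Assumption 2.1.** There are fixed probability measures $\mu_\alpha,\mu_\beta$ of mean one such that:

1. Each is supported on an interval $[e_-,e_+]\subset(0,\infty)$, with density comparable to $(x-e_-)^{p_-}(e_+-x)^{p_+}$, where $p_\pm\in(-1,1)$. The interval and exponents depend on the measure.
2. The Lévy distances satisfy $\mathbf d:=\mathcal L(\mu_A,\mu_\alpha)+\mathcal L(\mu_B,\mu_\beta)\prec N^{-1}$.
3. The spectra of $A$ and $B$ lie within $o(1)$ of the supports of $\mu_\alpha$ and $\mu_\beta$, respectively.

Put
$$\psi_\mu(\omega)=\int\frac{x}{\omega-x}\,d\mu(x).$$
Write $\psi_\alpha,\psi_\beta,\psi_A,\psi_B$ accordingly, and $\psi$ for the transform of the compactly supported measure $\mu_\alpha\boxtimes\mu_\beta$. The subordination functions ([3], in the form of [13, Proposition 2.5]) are analytic self-maps $\Omega_\alpha,\Omega_\beta$ of $\mathbb C\setminus[0,\infty)$. They tend to infinity as $z\to-\infty$ and satisfy
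$$\psi=\psi_\alpha\circ\Omega_\beta=\psi_\beta\circ\Omega_\alpha,\qquad z=\frac{\psi}{1+\psi}\,\Omega_\alpha\Omega_\beta.\tag{2.1}$$
The pair $\mu_A,\mu_B$ defines $\Omega_A,\Omega_B$ in the same way.

Let $E_+$ and $\widehat E_+$ be the upper edges of $\mu_\alpha\boxtimes\mu_\beta$ and $\mu_A\boxtimes\mu_B$. By Lemma 4.1 below, the subordination functions extend to increasing functions to the right of the respective edges. As in [10], we set $\Omega_B^{-1}(\omega)=E_+$ for $\omega<\Omega_B(\widehat E_+)$, and similarly for $\Omega_A^{-1}$.

### 2.2. The spikes

Fix $r,s$ and put $k=r+s$. The matrices $\widehat A,\widehat B$ arise from $A,B$ by increasing $a_1,\dots,a_r$ and $b_1,\dots,b_s$. Their diagonal entries $\widehat a_i,\widehat b_j$ are bounded and nonincreasing.

**Assumption 2.2.** We have $\widehat a_i>\Omega_\beta(E_+)$ for $i\le r$, and $\widehat b_j>\Omega_\alpha(E_+)$ for $j\le s$.

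Let $r^+$ and $s^+$ count the spikes that exceed these thresholds by at least $N^{-1/3}$. Rank the $k$ numbers $\Omega_B^{-1}(\widehat a_i)$, $\Omega_A^{-1}(\widehat b_j)$ in decreasing order, breaking ties arbitrarily. Call the ranks $\pi_a(i),\pi_b(j)$ the *labels* of the spikes, and set
$$\mathcal O^+=\{\pi_a(i):i\le r^+\}\cup\{\pi_b(j):j\le s^+\}.$$
Finally, let
$$Q=A^{1/2}UBU^*A^{1/2},\qquad \widehat Q=\widehat A^{1/2}U\widehat BU^*\widehat A^{1/2}.$$
Their eigenvalues, in decreasing order, are $\lambda_\ell$ and $\widehat\lambda_\ell$. The unit eigenvectors of $\widehat Q$ are $\widehat{\mathbf u}_\ell$.

## 3. Main results

Assumptions 2.1 and 2.2 are in force from now on. The constant $\tau_0>0$ is sufficiently small.

### 3.1. Eigenvalues

**Theorem 3.1 (Outliers and extremal non-outliers).** *For $i\le r^+$ and $j\le s^+$,*
$$|\widehat\lambda_{\pi_a(i)}-\Omega_B^{-1}(\widehat a_i)|\prec N^{-1/2}(\widehat a_i-\Omega_\beta(E_+))^{1/2},$$
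$$|\widehat\lambda_{\pi_b(j)}-\Omega_A^{-1}(\widehat b_j)|\prec N^{-1/2}(\widehat b_j-\Omega_\alpha(E_+))^{1/2}.$$
*For any fixed $\varpi>k$ and all $\ell\le\varpi$ outside $\mathcal O^+$, we have $|\widehat\lambda_\ell-E_+|\prec N^{-2/3}$.*

**Theorem 3.2 (Sticking).** *Let $k\ge1$, and let $\gamma$ be the smallest distance from a spike to its threshold. Then*
$$|\widehat\lambda_{i+r^++s^+}-\lambda_i|\prec\frac1{N\gamma},\qquad i\le\tau_0N.$$

### 3.2. Eigenvectors

We state the results for left singular vectors. For right singular vectors, exchange $A$ and $B$ and replace $U$ by $U^*$.

For $S\subset\mathcal O^+$, let $\mathcal P_S=\sum_{\ell\in S}\widehat{\mathbf u}_\ell\widehat{\mathbf u}_\ell^*$. Put $I=\{i\le r:\pi_a(i)\in S\}$ and $J=\{j\le s:\pi_b(j)\in S\}$. Define
$$\delta_i=\begin{cases}\min_{i'\notin I}|\widehat a_i-\widehat a_{i'}|\wedge\min_{j\notin J}|\widehat b_j-\Omega_A(\Omega_B^{-1}(\widehat a_i))|,&i\in I,\\[2pt] \min_{i'\in I}|\widehat a_i-\widehat a_{i'}|\wedge\min_{j\in J}|\widehat a_i-\Omega_B(\Omega_A^{-1}(\widehat b_j))|,&i\notin I.\end{cases}$$

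**Theorem 3.3 (Outlier eigenvectors).** *For $i\in I$ let $Z_i=\widehat a_i(\Omega_B^{-1})'(\widehat a_i)/\Omega_B^{-1}(\widehat a_i)$. For deterministic $\mathbf v\in\mathbb C^N$, put $Z=\sum_{i\in I}Z_i|v_i|^2$. Then*
$$|\mathbf v^*\mathcal P_S\mathbf v-Z|\prec\sum_{i\in I}\frac{|v_i|^2}{\sqrt{N(\widehat a_i-\Omega_\beta(E_+))}}+\sum_{i=1}^N\frac{|v_i|^2}{N\delta_i^2}+\Big(Z\sum_{i\notin I}\frac{|v_i|^2}{N\delta_i^2}\Big)^{1/2}.$$

**Theorem 3.4 (Non-outlier eigenvectors).** *For deterministic $\mathbf v\in\mathbb C^N$ and $\ell\le\tau_0N$ outside $\mathcal O^+$,*
$$|\mathbf v^*\widehat{\mathbf u}_\ell|^2\prec\sum_{j=1}^N\frac{|v_j|^2}{N\big((\ell/N)^{2/3}+|\widehat a_j-\Omega_\beta(E_+)|^2\big)}.$$

**Remark 3.5.** The arXiv version of [10] prints Theorem 3.3 above with $\delta_i$ in place of $\delta_i^2$. This appears to be a misprint. Proposition 6.1 there, from which the theorem is deduced, has the square, as does the example after the theorem. We prove the version with the square.

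## 4. Preliminary results

### 4.1. The free convolution at its upper edge

Let $K_\alpha$ be the inverse of the decreasing function $\psi_\alpha$ to the right of the support of $\mu_\alpha$, and define $K_\beta$ likewise. On their common domain $(0,t_*)$, put
$$\theta(t)=\frac{t}{1+t}K_\alpha(t)K_\beta(t).$$

**Lemma 4.1.** *There is $t_+\in(0,t_*)$ with $\theta'<0$ on $(0,t_+)$, $\theta'(t_+)=0<\theta''(t_+)$ and $\theta(t_+)=E_+$. On $[E_+,\infty)$, the function $\psi$ is the inverse of $\theta|_{(0,t_+]}$, and*
$$\Omega_\beta=K_\alpha\circ\psi,\qquad\Omega_\alpha=K_\beta\circ\psi.$$
*The same holds for the pair $\mu_A,\mu_B$, with $t_+$ and $E_+$ changed by $O(\mathbf d)$.*

*Proof.* Let $\mu$ be one of the four measures and let $M=1+1/\psi_\mu$. The Nevanlinna representation of $1/\psi_\mu$, together with $M(0)=0$, gives
$$\frac{M(\omega)}\omega=c-\int\frac{d\nu(x)}{x(\omega-x)},$$
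where $\nu\ne0$ is a positive measure on the convex hull of $\operatorname{supp}\mu$. To the right of the support, this expression is positive, increasing and strictly concave in $\log\omega$. Hence $\log M$, as a function of $\log\omega$, has slope greater than one and negative second derivative. Its inverse $f_\mu$ satisfies $0<f_\mu'<1$ and $f_\mu''>0$. With $\phi=\log(1+1/t)$,
$$\log\theta=f_\alpha(\phi)+f_\beta(\phi)-\phi.$$
This function of $\phi$ has positive second derivative and tends to $+\infty$ as $t\downarrow0$.

For $\mu=\mu_\alpha$ or $\mu_\beta$, the condition $p_+\in(-1,1)$ gives
$$M'(\omega)=\psi_\mu(\omega)^{-2}\int\frac{x\,d\mu(x)}{(\omega-x)^2}\longrightarrow\infty\qquad(\omega\downarrow e_+),$$
while $M$ stays bounded. So one of $f_\alpha',f_\beta'$ tends to zero as $t\uparrow t_*$, and the slope of $\log\theta$ in $\phi$ becomes negative. This yields a unique critical point $t_+$, and it is nondegenerate.

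By (2.1), near infinity we have $\theta(\psi(z))=z$, $\Omega_\beta=K_\alpha\circ\psi$ and $\Omega_\alpha=K_\beta\circ\psi$. The inverse of $\theta$ is real analytic on $(\theta(t_+),\infty)$, so Stieltjes inversion gives $E_+\le\theta(t_+)$. Its derivative blows up at $\theta(t_+)$, so equality holds. The three identities extend by analytic continuation.

Away from the supports, $\psi_A-\psi_\alpha$, $\psi_B-\psi_\beta$ and their derivatives are $O(\mathbf d)$, by integration by parts. Thus passing to $\mu_A,\mu_B$ changes $K_\alpha,K_\beta,\theta$ by $O(\mathbf d)$ in $C^2$ on compact subsets of $(0,t_*)$. The new $\theta$ has a critical point at $t_++O(\mathbf d)$, unique by convexity. The rest of the argument is unchanged. ∎

In particular, $\Omega_\beta^{-1}=\theta\circ\psi_\alpha$ and $\Omega_\alpha\circ\Omega_\beta^{-1}=K_\beta\circ\psi_\alpha$. Hence, for bounded $\omega>\Omega_\beta(E_+)$,
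$$\Omega_B^{-1}(\omega)=\Omega_\beta^{-1}(\omega)+O(\mathbf d).\tag{4.1}$$
If $\omega\ge\Omega_\beta(E_+)+N^{-1/3}$, the same comparison holds for $(\Omega_B^{-1})'$ and $\Omega_A\circ\Omega_B^{-1}$. The roles of $A$ and $B$ can be exchanged.

Write $\theta=E_++h^2$, with $h$ analytic and $h'<0$ on $(0,t_+]$. For $z=E+\mathrm i\eta$ with $\eta>0$, set
$$\zeta=\sqrt{z-E_+},\qquad\rho=\operatorname{Im}\zeta>0,\qquad q=\frac1{N\eta}.$$
Note that $\eta=2\rho\operatorname{Re}\zeta$. Define
$$t_0=h^{-1}(\zeta),\qquad u_0=(t_0,\Omega_\beta,\Omega_\alpha)=(t_0,K_\alpha(t_0),K_\beta(t_0)).$$
These are analytic functions of $\zeta$ near $[0,\infty)$, real for real $\zeta$. On $[0,\infty)$, the $\zeta$-derivative of $t_0$ is negative and those of $\Omega_\beta,\Omega_\alpha$ are positive.

### 4.2. The local law

Let $\widetilde B=UBU^*$ and
$$G=(zA^{-1}-\widetilde B)^{-1}=A^{1/2}(z-Q)^{-1}A^{1/2}.$$
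Define
$$t=\operatorname{tr}\widetilde BG=\frac1N\sum_i\frac{\lambda_i}{z-\lambda_i},\qquad g=\operatorname{tr}G,\qquad\omega_a=\frac{zg}t,\qquad\omega_b=\frac{1+t}g.$$
Both $t$ and $g$ have negative imaginary part, so $u=(t,\omega_a,\omega_b)$ is a smooth function of $U$. By construction,
$$z=\frac t{1+t}\,\omega_a\omega_b.\tag{4.2}$$
For $i,j\le N$ put
$$\mathbf x_i=\mathbf e_i,\qquad\mathbf x_{N+j}=U\mathbf e_j,\qquad R_i=z(a_i^{-1}-\omega_a^{-1}),\qquad R_{N+j}=\omega_b-b_j.$$
Let $G_{mn}=\mathbf x_m^*G\mathbf x_n$, and let $\Theta_m$ be the value of $1/R_m$ at $u=u_0$.

We fix three constants in turn.

1. For large real $z=E_*$, we have deterministically $t,g\asymp1/E_*$ and $\omega_a,\omega_b\asymp E_*$. Fix $E_*$ larger by at least one than $\|\widehat Q\|$ and all $\Omega_\beta^{-1}(\widehat a_i)$, $\Omega_\alpha^{-1}(\widehat b_j)$, and so large that $u(E_*)$ always lies in a box
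$$\mathcal K=[L^{-1},t_+]\times[\Omega_\beta(E_+),L]\times[\Omega_\alpha(E_+),L].$$
Take $L$ so large that $\mathcal K$ also contains $u_0([E_+,E_*])$.

2. Let $\mathcal K_c$ be the complex $c$-neighborhood of $\mathcal K$. Choose $c$ so small that the following hold on $\mathcal K_{3c}$. All $|R_m|\asymp1$ for $z$ near $[E_+,E_*]$. The map $h$ is bi-Lipschitz, with $\operatorname{Im}h(t)\asymp-\operatorname{Im}t$. The quotients
$$\frac{K_\alpha(t)-\omega_a}{t-\psi_\alpha(\omega_a)},\qquad\frac{K_\beta(t)-\omega_b}{t-\psi_\beta(\omega_b)}\tag{4.3}$$
are analytic and bounded. The last condition can be met because they are reciprocals of divided differences of $\psi_\alpha,\psi_\beta$, which are negative on $\mathcal K$.

3. Choose $\tau>0$ so small that $\mathcal K_{c/2}$ contains $u(E_*+\mathrm i\tau)$ for every $U$, and contains $u_0(z)$ for all $z$ in
$$\mathcal D=\{E+\mathrm i\eta:E_+-\tau\le E\le E_*,\ N^{-1+\xi}\le\eta\le\tau\}.$$
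Here $\xi>0$ is arbitrarily small, and $\tau$ does not depend on it.

On $\mathcal D$ we have $|\Theta_m|\asymp1$, $|\operatorname{Im}\Theta_m|\lesssim\rho$, $|\operatorname{Im}t_0|\asymp\rho$, $\eta\lesssim\rho$ and $q\le N^{-\xi}$.

**Theorem 4.2 (Local law).** *Simultaneously for all $z\in\mathcal D$ and $m,n\le2N$,*
$$|t-t_0|\prec q\Big(\frac{\rho+q}{|\zeta|+q}\Big)^{1/3},\qquad|G_{mn}-\delta_{mn}\Theta_m|\prec q+\sqrt{q\rho}.$$

We first set up integration by parts. For a complex matrix $X$, let $X^\circ=X$ in the unitary case and $X^\circ=X-X^T$ in the orthogonal case. Then $X^\circ$ belongs to the complexified Lie algebra. Let $\partial_X$ be the corresponding derivative under left multiplication, extended complex linearly:
$$\partial_XU=X^\circ U,\qquad\partial_XU^*=-U^*X^\circ,\qquad\partial_XG=G[X^\circ,\widetilde B]G.$$
For a smooth scalar function $f$ and matrix function $F$ of $U$, put
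$$\operatorname{div}F=\sum_{i,j}\partial_{\mathbf e_i\mathbf e_j^*}F_{ij},\qquad\partial_Ff=\sum_{i,j}F_{ij}\,\partial_{\mathbf e_i\mathbf e_j^*}f,\qquad|f|_F=|\partial_Ff|+|\partial_{F^*}f|.$$
Then $\operatorname{div}(fF)=f\operatorname{div}F+\partial_Ff$ and $|\partial_F\bar f|=|\partial_{F^*}f|$. Invariance of Haar measure gives $\mathbb E\operatorname{div}F=0$.

**Lemma 4.3.** *If $f=\operatorname{div}F+e$, then for each integer $p\ge1$,*
$$\|f\|_{2p}\le\|e\|_{2p}+\big(p\,\big\||f|_F\big\|_p\big)^{1/2}.$$

*Proof.* We have $\mathbb E|f|^{2p}=\mathbb E\,ef^{p-1}\bar f^p-\mathbb E\,\partial_F(f^{p-1}\bar f^p)$. Hölder's inequality gives $\|f\|_{2p}^2\le\|e\|_{2p}\|f\|_{2p}+p\||f|_F\|_p$. ∎

We use two elementary facts about $G$. The identity $-\operatorname{Im}G=\eta G^*A^{-1}G=\eta GA^{-1}G^*$ and the definition of $t$ give
$$1\lesssim\|G\mathbf x_m\|^2\asymp\|G^*\mathbf x_m\|^2\asymp\frac{|\operatorname{Im}G_{mm}|}\eta,\qquad\|G\|_{\rm HS}^2\asymp\frac{N|\operatorname{Im}t|}\eta.\tag{4.4}$$
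Moreover,
$$\mathbf x_i^*\widetilde BG=\frac z{a_i}\mathbf x_i^*G-\mathbf x_i^*,\qquad\mathbf x_{N+j}^*\widetilde BG=b_j\mathbf x_{N+j}^*G,\tag{4.5}$$
and similarly for $G\widetilde B\mathbf x_m$. Put $\iota_m=\mathbf 1(m>N)$.

**Lemma 4.4.** *For all $m,n\le2N$,*
$$\frac{(-1)^{\iota_m}}N\operatorname{div}(G\mathbf x_n\mathbf x_m^*)=g(R_mG_{mn}-\delta_{mn})+O\Big(\frac{\|G\mathbf x_m\|\,\|G\mathbf x_n\|}N\Big).$$

*Proof.* For $F=G\mathbf x_n\mathbf x_m^*$,
$$\partial_XF=GX^\circ\widetilde BF-G\widetilde BX^\circ F+\iota_nGX^\circ\mathbf x_n\mathbf x_m^*-\iota_mFX^\circ.$$
A term $M_1X^\circ M_2$ contributes $\operatorname{Tr}M_1\operatorname{Tr}M_2$ to the divergence. In the orthogonal case it also contributes $-\operatorname{Tr}M_1^TM_2$. The products of traces, divided by $N$, add up to
$$g\,\mathbf x_m^*\widetilde BG\mathbf x_n-(t+\iota_m)G_{mn}+\iota_ng\,\mathbf x_m^*\mathbf x_n.$$
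By (4.5) this equals $(-1)^{\iota_m}g(R_mG_{mn}-\delta_{mn})$.

In the orthogonal case $G^T=G$. The extra terms are therefore bounded multiples of $\mathbf x_m^*G\widetilde BG\mathbf x_n$, $\mathbf x_m^*\widetilde BG^2\mathbf x_n$ and $G_{mn}$. Each is $O(\|G\mathbf x_m\|\|G\mathbf x_n\|)$ by (4.4) and (4.5). ∎

*Proof of Theorem 4.2.* Fix a smooth cutoff $\chi=\chi(u)\in[0,1]$, equal to one on $\mathcal K_c$ and supported in $\mathcal K_{2c}$. On its support, $|t|,|g|\asymp1$. Constants may depend on the moment $p$.

**Step 1: the subordination equations as divergences.** Let $c_1,c_2$ be fixed bounded analytic functions on $\mathcal K_{3c}$, and let
$$f=\chi^2\big[c_1(u)(t-\psi_\alpha(\omega_a))+c_2(u)(t-\psi_\beta(\omega_b))\big].$$
We claim that
$$f=\operatorname{div}F+e,\qquad|e|\lesssim\chi q|\operatorname{Im}t|+\mathbf d,\qquad|u|_F\lesssim\chi^2q^2|\operatorname{Im}t|.\tag{4.6}$$
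Indeed, the definitions give
$$t-\psi_A(\omega_a)=\frac t{gN}\sum_{m\le N}(G_{mm}-R_m^{-1}),\qquad t-\psi_B(\omega_b)=\frac{1+t}{gN}\sum_{m>N}(G_{mm}-R_m^{-1}).$$
Hence
$$f=\frac1N\sum_mw_m(u)\,g(R_mG_{mm}-1)+O(\mathbf d),$$
with smooth weights satisfying $|w_m|\lesssim\chi^2$ and $|\nabla w_m|\lesssim\chi$. Take
$$F=N^{-2}GT,\qquad T=\sum_m(-1)^{\iota_m}w_m\mathbf x_m\mathbf x_m^*.$$
The $\mathbf x_m$ form two orthonormal bases, so $\|T\|\lesssim\chi^2$.

For any matrix $T'$, the derivatives of $g$ and of $t=z\operatorname{tr}A^{-1}G-1$ along $GT'$ or its adjoint are normalized traces with three resolvent factors. Thus, on the support of $\chi$,
$$|u|_{N^{-2}GT'}\lesssim N^{-3}\|T'\|\,\|G\|\,\|G\|_{\rm HS}^2\lesssim\|T'\|\,q^2|\operatorname{Im}t|.\tag{4.7}$$
This proves the last bound in (4.6).

Now compute $\operatorname{div}F$ by Lemma 4.4 and the product rule. The errors from the lemma total $O(\chi^2N^{-2}\|G\|_{\rm HS}^2)=O(\chi^2q|\operatorname{Im}t|)$. By the chain rule, the derivatives of the weights give six terms of the type (4.7), each with $\|T'\|\lesssim\chi$. This proves (4.6).

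**Step 2: moments.** Take $(c_1,c_2)=(1,0)$ and $(0,1)$. Then $|e|\lesssim q+\mathbf d$ and $|f|_F\lesssim q^2$. Lemma 4.3, Markov's inequality and the boundedness of (4.3) give
$$\chi^2\big(|\omega_a-K_\alpha(t)|+|\omega_b-K_\beta(t)|\big)\prec q.\tag{4.8}$$
Next put $\widetilde\zeta=h(t)$. By (4.2),
$$P:=\widetilde\zeta^2-\zeta^2=\theta(t)-z=\frac t{1+t}\big[K_\beta(t)(K_\alpha(t)-\omega_a)+\omega_a(K_\beta(t)-\omega_b)\big].$$
In view of (4.3), Step 1 applies to $f=\chi^2P$. Since $\min_\pm|\widetilde\zeta\pm\zeta|\le|P|^{1/2}$ and $P$ is bounded,
$$\chi|\operatorname{Im}t|\lesssim\rho+|f|^{1/2},\qquad\chi\big(|\theta'(t)|+|P|\big)\lesssim|\zeta|+|f|^{1/2}.$$
The chain rule gives $|f|_F\lesssim(\chi^2|\theta'(t)|+\chi|P|)\,|u|_F$. Therefore
$$|e|\lesssim q(\rho+|f|^{1/2})+\mathbf d,\qquad|f|_F\lesssim q^2(\rho+|f|^{1/2})(|\zeta|+|f|^{1/2}).$$
By Lemma 4.3 and $\rho\le|\zeta|$, the number $M=\|f\|_{2p}$ satisfies
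$$M\lesssim\mathbf d+q\sqrt{\rho|\zeta|}+q|\zeta|^{1/2}M^{1/4}+qM^{1/2}.$$
Young's inequality gives $M\lesssim\mathbf d+q\sqrt{\rho|\zeta|}+q^{4/3}|\zeta|^{2/3}+q^2$. Since $\mathbf d\prec q\eta\lesssim q\rho$, we obtain
$$\chi^2|\widetilde\zeta-\zeta|\,|\widetilde\zeta+\zeta|\prec\Phi:=q(\rho+q)^{1/3}(|\zeta|+q)^{2/3}.\tag{4.9}$$

**Step 3: removing the cutoff.** All these quantities are $N^C$-Lipschitz in $z$. By a union bound over a grid, (4.8) and (4.9) hold with a factor $N^\epsilon$ throughout $\mathcal D$, with high probability. Take $\epsilon<\xi/2$.

Move from $E_*+\mathrm i\tau$ horizontally to $E+\mathrm i\tau$ and then down to $E+\mathrm i\eta$. Stop if $u$ reaches the boundary of $\mathcal K_c$. Until then, $\chi=1$. Let $\Lambda=|\widetilde\zeta-\zeta|$. At the start, $\operatorname{Im}\widetilde\zeta>0$ and $\rho\gtrsim1$, so (4.9) gives $\Lambda=o(1)<|\zeta|$.

The condition $|\zeta|\ge2N^\epsilon q$ defines an initial segment of the path. On this segment,
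$$\Lambda(2|\zeta|-\Lambda)\le N^\epsilon\Phi<|\zeta|^2.$$
So $\Lambda<|\zeta|$ persists, and $\Lambda\le N^\epsilon\Phi/|\zeta|$. On the rest of the path, $\Lambda\le2|\zeta|+(N^\epsilon\Phi)^{1/2}\lesssim N^\epsilon q$. In both cases,
$$|t-t_0|\asymp\Lambda\lesssim\frac{N^{2\epsilon}\Phi}{|\zeta|+q}\le N^{2\epsilon}q.$$
With (4.8), this gives $|u-u_0|\lesssim N^{2\epsilon}q=o(1)$. As $u_0\in\mathcal K_{c/2}$, the path is never stopped. This proves the first estimate. It also gives $|g-g_0|\prec q$, where $g_0=t_0\Omega_\beta/z$.

**Step 4: the entries.** Fix two indices. For $m,n$ among them, let $f=G_{mn}-\delta_{mn}\Theta_m$, and let $\mathcal E$ be the largest of the resulting values $|f|$. Take
$$F=\frac{(-1)^{\iota_m}\Theta_m}{Ng_0}\,G\mathbf x_n\mathbf x_m^*.$$
By (4.4), both $N^{-1}\|G\mathbf x_m\|^2$ and $N^{-1}\|G\mathbf x_n\|^2$ are $O(q(\rho+\mathcal E))$. The quantity $gR_m$ is affine in $(t,g)$. So Lemma 4.4 gives $f=\operatorname{div}F+e$, with
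$$|e|\lesssim(|t-t_0|+|g-g_0|)(1+\mathcal E)+q(\rho+\mathcal E).$$
To bound $|f|_F$, use
$$\partial_Xf=\mathbf x_m^*\big(GX^\circ\widetilde BG-G\widetilde BX^\circ G+\iota_nGX^\circ-\iota_mX^\circ G\big)\mathbf x_n.$$
For $X=F$ or $F^*$, the matrix $X^\circ$ is a sum of at most two matrices $\mathbf p\mathbf x_m^*$ or $\mathbf x_m\mathbf p^*$, with $\|\mathbf p\|\lesssim\|G\mathbf x_n\|/N$. Each resulting term is a product of two scalars. The one without $\mathbf p$ is $O(1+\mathcal E)$, by (4.5). The one with $\mathbf p$ is $O(q(\rho+\mathcal E))$, by Cauchy–Schwarz. Thus
$$|f|_F\lesssim q(1+\mathcal E)(\rho+\mathcal E).$$
Apply Lemma 4.3 and sum over the pairs $m,n$. The event on which Step 3 fails is negligible, because $\|G\|\lesssim N$. For $M=\|\mathcal E\|_{2p}$ we get
$$M\lesssim N^\epsilon q(1+M)+\sqrt{q(1+M)(\rho+M)}.$$
Since $q\le N^{-\xi}$, this implies $M\lesssim N^\epsilon q+\sqrt{q\rho}$. Markov's inequality and a union bound finish the proof. ∎

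### 4.3. The unspiked eigenvalues

Let $\mathcal N(E)$ and $\widehat{\mathcal N}(E)$ count the eigenvalues of $Q$ and $\widehat Q$ above $E$.

**Lemma 4.5.** *There is a constant $L_0\ge1$ such that, for each $\epsilon>0$, the following hold with high probability.*

1. *$\lambda_1\le E_++N^{-2/3+\epsilon}$.*
2. *If $E_+-\tau\le E\le E_+$, $L_0\eta\le\tau$ and $|\zeta|\ge N^\epsilon q$, then $[E-L_0\eta,E+L_0\eta]$ contains $\gtrsim N\eta|\zeta|$ eigenvalues of $Q$.*
3. *$\mathcal N(E_+-\eta)\asymp N\eta^{3/2}$ for $N^{-2/3+\epsilon}\le\eta\le\tau$.*

*Proof.* (1) Suppose $E=E_++\kappa$ is an eigenvalue and $\kappa\ge N^{-2/3+\epsilon}$. Take $\eta=N^{-1/2-\epsilon/4}\kappa^{1/4}$. Then $\rho\asymp N^{-\epsilon/2}q$ and $q\lesssim N^{-\epsilon/2}|\zeta|$. Theorem 4.2 gives $|\operatorname{Im}t|\prec N^{-\epsilon/6}q$. But the eigenvalue alone contributes $Eq$ to $|\operatorname{Im}t|$, a contradiction.

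(2) Let $n_0$ be the number of eigenvalues in the interval. Comparing Poisson kernels outside it gives
$$|\operatorname{Im}t(E+\mathrm i\eta)|\le Cqn_0+\frac2{L_0}|\operatorname{Im}t(E+\mathrm iL_0\eta)|.$$
At both points, Theorem 4.2 gives $|\operatorname{Im}t|\asymp\rho\asymp|\zeta|$. Between them, $|\zeta|$ grows by at most a factor $\sqrt{L_0}$. For large $L_0$ the last term is therefore absorbed.

(3) The lower bound is (2) at $E_++\mathrm i\eta/L_0$. The upper bound follows from (1) and $|\operatorname{Im}t(E_++\mathrm i\eta)|\lesssim\sqrt\eta$. ∎

Thus $|\lambda_i-E_+|\prec N^{-2/3}$ for each fixed $i$. We choose $\tau_0$ so that, with high probability, $\lambda_i\ge E_+-\tau/3$ for $i\le2\tau_0N$.

## 5. Proofs of Theorems 3.1 and 3.2: the eigenvalues

### 5.1. A counting inequality

Put $E_\ell=\Omega_\beta^{-1}(\widehat a_i)$ if $\ell=\pi_a(i)$, and $E_\ell=\Omega_\alpha^{-1}(\widehat b_j)$ if $\ell=\pi_b(j)$. For $\ell>k$, put $E_\ell=E_+$. Let
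$$y_\ell=\sqrt{E_\ell-E_+}.$$
By Section 4.1, $y_\ell$ is comparable to the distance from the spike to its threshold. By (4.1),
$$y_{\ell'}\le y_\ell+O(\sqrt{\mathbf d})\qquad(\ell'\ge\ell).\tag{5.1}$$
Define $D_i(z)=z(a_i^{-1}-\widehat a_i^{-1})$, $D_{N+j}=\widehat b_j-b_j$ and $\Delta_m=\Theta_m^{-1}-D_m$. Explicitly,
$$\Delta_i=z\big(\widehat a_i^{-1}-\Omega_\beta^{-1}\big),\qquad\Delta_{N+j}=\Omega_\alpha-\widehat b_j,\tag{5.2}$$
where in this formula $\Omega_\beta^{-1}$ means the reciprocal $1/\Omega_\beta(z)$.

If $m$ is the index of the spike with label $\ell$, then $|D_m|\asymp1$. Moreover, $\Delta_m/(\zeta-y_\ell)$ is analytic in $\zeta$, of modulus $\asymp1$, and positive for real $\zeta$. For all other indices, $D_m=0$ and $|\Delta_m|\asymp1$.

Let $V$ have as columns the $k$ vectors $\mathbf x_m$ of the spikes. Let $D,\Theta,\Delta$ be the corresponding diagonal matrices, and put
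$$W=A^{1/2}V,\qquad\Gamma(z)=V^*GV=W^*(z-Q)^{-1}W.$$
Then
$$z\widehat A^{-1}-U\widehat BU^*=G^{-1}-VD(z)V^*.\tag{5.3}$$
By congruence,
$$\widehat{\mathcal N}(E)=\operatorname{ind}\big(E-Q-WD(E)W^*\big).\tag{5.4}$$
Since $D(E)>0$, we have $\mathcal N\le\widehat{\mathcal N}\le\mathcal N+k$. Equivalently,
$$\widehat\lambda_{i+k}\le\lambda_i\le\widehat\lambda_i.\tag{5.5}$$
We also record a consequence of Cauchy–Schwarz. If $|f(\lambda)|\le C|\operatorname{Im}(z-\lambda)^{-1}|$ on the spectrum of $Q$, then
$$\|W^*f(Q)W\|\le C\|\operatorname{Im}\Gamma(z)\|.\tag{5.6}$$

**Proposition 5.1.** *Let $\varepsilon(z)=C\rho+N^\epsilon q$, with $C$ a large constant. With high probability, for all $z\in\mathcal D$,*
$$\widehat{\mathcal N}(E)\ge\mathcal N(E+\eta)+\#\{\ell\le k:y_\ell>\operatorname{Re}\zeta+\varepsilon(z)\},$$
$$\widehat{\mathcal N}(E)\le\mathcal N(E-\eta)+\#\{\ell\le k:y_\ell>\operatorname{Re}\zeta-\varepsilon(z)\}.$$

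*Proof.* Let $\phi_\pm(x)=x$ for $|x|\ge\eta$, and $\phi_\pm(x)=\pm\eta$ otherwise. The matrices $H_\pm=\phi_\pm(E-Q)$ are invertible and satisfy
$$H_-\le E-Q\le H_+,\qquad\operatorname{ind}H_+\ge\mathcal N(E+\eta),\qquad\operatorname{ind}H_-=\mathcal N(E-\eta).$$
Write $D=D(E)$. Applying Sylvester's law to the two Schur complements of $\begin{pmatrix}H_\pm&W\\W^*&D^{-1}\end{pmatrix}$ gives
$$\operatorname{ind}(H_\pm-WDW^*)=\operatorname{ind}H_\pm+\operatorname{ind}(D^{-1}-W^*H_\pm^{-1}W).$$
By (5.4), $\widehat{\mathcal N}(E)$ lies between these two numbers.

Since $|\phi_\pm(x)^{-1}-(x+\mathrm i\eta)^{-1}|\le4\eta/(x^2+\eta^2)$, the bound (5.6) and Theorem 4.2 give
$$W^*H_\pm^{-1}W=\Theta(z)+O(\rho+N^{\epsilon/2}q).$$
Now $D(E)=D(z)+O(\eta)$ and $D(z)^{-1}-\Theta=D(z)^{-1}\Theta\Delta$. Replacing $\zeta$ by $\operatorname{Re}\zeta$ in the last expression costs $O(\rho)$. Therefore
$$D^{-1}-W^*H_\pm^{-1}W=\operatorname{diag}\big(c_\ell(\operatorname{Re}\zeta-y_\ell)\big)+O(\rho+N^{\epsilon/2}q),$$
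with positive $c_\ell\asymp1$. Weyl's inequality gives both bounds. ∎

### 5.2. Proof of Theorem 3.1

For $\ell\le\varpi$ put
$$\widetilde y_\ell=y_\ell+N^{-1/3},\qquad\sigma_\ell=(N\widetilde y_\ell)^{-1/2}.$$
Then $N^{-1/2}\lesssim\sigma_\ell\le N^{-1/3}$ and $y_\ell+\sigma_\ell\asymp\widetilde y_\ell$. In view of (4.1), all three assertions follow from
$$|\widehat\lambda_\ell-E_\ell|\prec\sigma_\ell\widetilde y_\ell=N^{-1/2}\widetilde y_\ell^{1/2}.\tag{5.7}$$

Choose $z=E_++\zeta^2$ with
$$\zeta=y_\ell\pm N^\epsilon\sigma_\ell+\mathrm i\sigma_\ell,$$
using the minus sign only if $y_\ell\ge2N^\epsilon\sigma_\ell$. In both cases, $\operatorname{Re}\zeta\gtrsim\widetilde y_\ell$ and $\operatorname{Re}\zeta\ge N^\epsilon\sigma_\ell$. Hence $z\in\mathcal D$, $\rho=\sigma_\ell$, $q\lesssim\sigma_\ell$, and
$$|E-E_\ell|\lesssim N^{2\epsilon}\sigma_\ell\widetilde y_\ell.$$
Also $\operatorname{Re}\zeta\gtrsim\widetilde y_\ell^{1/3}(N^\epsilon\sigma_\ell)^{2/3}=N^{-1/3+2\epsilon/3}$. So $E-\eta-E_+\gtrsim N^{-2/3+4\epsilon/3}$, and Lemma 4.5(1) gives $\mathcal N(E-\eta)=0$.

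Apply Proposition 5.1 with $\epsilon/2$, so that $\varepsilon(z)\lesssim N^{\epsilon/2}\sigma_\ell$, and use (5.1).

* With the plus sign, only labels smaller than $\ell$ can enter the upper count. Thus $\widehat{\mathcal N}(E)\le\ell-1$, and $\widehat\lambda_\ell\le E$.
* With the minus sign, all labels up to $\ell$ enter the lower count. Thus $\widehat{\mathcal N}(E)\ge\ell$, and $\widehat\lambda_\ell>E$.

It remains to give the lower bound when $y_\ell<2N^\epsilon\sigma_\ell$. In that case $E_\ell-E_+\le2N^\epsilon\sigma_\ell\widetilde y_\ell$. By (5.5) and Lemma 4.5, $\widehat\lambda_\ell\ge\lambda_\ell\ge E_+-N^{-2/3+\epsilon}$. Since $N^{-2/3}\le\sigma_\ell\widetilde y_\ell$, this proves (5.7). ∎

### 5.3. Proof of Theorem 3.2

Put $w_i=\sqrt{(E_+-\lambda_i)_+}+N^{-1/3}$. Apply Lemma 4.5(2), with $\epsilon/2$, at
$$\eta=\frac{N^\epsilon}{Nw_i},\qquad E=\min(\lambda_i,E_+)-2L_0\eta.$$
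Here $|\zeta|\gtrsim w_i=N^\epsilon q$. The resulting interval lies below $\lambda_i$ and contains more than $k$ eigenvalues. Together with Lemma 4.5(1), this gives
$$\lambda_i-\lambda_{i+k}\prec\frac1{Nw_i},\qquad i\le\tau_0N.\tag{5.8}$$

Suppose first that $\gamma\le N^{-1/3+\epsilon}$. An error $O_\prec(N^{-2/3})$ is then sufficient. For $i>k$, both eigenvalues in question lie in $[\lambda_{i+k},\lambda_{i-k}]$ by (5.5), and (5.8) applies. For $i\le k$, both are $E_++O_\prec(N^{-2/3})$ by (5.5) and Theorem 3.1, since one of the first $r^++s^++1$ labels is outside $\mathcal O^+$.

Now let $\gamma>N^{-1/3+\epsilon}$. Then $r^++s^+=k$ and $\lambda_{i+k}\le\widehat\lambda_{i+k}\le\lambda_i$. Fix a small constant $c'$. If $\lambda_i\le E_+-c'\gamma^2$, then (5.8) suffices. Otherwise take
$$\eta=\frac{N^\epsilon}{N\gamma},\qquad E=\lambda_i-2\eta.$$
Then $|\zeta|\le2\sqrt{c'}\gamma$ and $q=N^{-\epsilon}\gamma$, while $y_\ell\gtrsim\gamma$ for every $\ell\le k$. Proposition 5.1, with $\epsilon/2$, gives $\widehat{\mathcal N}(E)\ge i+k$. Hence $\widehat\lambda_{i+k}>\lambda_i-2\eta$. ∎

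## 6. Proofs of Theorems 3.3 and 3.4: the eigenvectors

### 6.1. Bounds on components

Fix $j\le N$, and add $\mathbf e_j$ to the columns of $V$ if it is not already there. Put
$$\widehat\Gamma=V^*\widehat A^{1/2}(z-\widehat Q)^{-1}\widehat A^{1/2}V,\qquad\Psi=\|\Gamma-\Theta\|.$$
By (5.3), $\widehat\Gamma=\Gamma+\Gamma D\widehat\Gamma$. Thus $\widehat\Gamma^{-1}=\Delta+O(\Psi)$ when $\Psi$ is small. If $\Psi=o(\min_m|\Delta_m|)$, a Neumann series gives
$$\widehat\Gamma_{mn}=\frac{\delta_{mn}}{\Delta_m}+O\Big(\frac\Psi{|\Delta_m||\Delta_n|}\Big).\tag{6.1}$$
On $\mathcal D$ we have $|\operatorname{Im}\Delta_m|\lesssim\rho\lesssim|\Delta_m|$. If $\rho\ge N^\epsilon q$, Theorem 4.2 gives $\Psi=o(\rho)$, and so $|\operatorname{Im}\widehat\Gamma_{jj}|\lesssim\rho/|\Delta_j|^2$.

Let $\Pi_\ell$ project onto the eigenspace of $\widehat\lambda_\ell$. By the spectral theorem, with high probability,
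$$\|\Pi_\ell\mathbf e_j\|^2\lesssim\frac{\eta\rho}{|\Omega_\beta(z)-\widehat a_j|^2}\quad\text{if }z\in\mathcal D,\ \rho\ge N^\epsilon q,\ |z-\widehat\lambda_\ell|\lesssim\eta.\tag{6.2}$$

Multiplying $U$ on the left by independent random signs $s_j$ preserves its law. So $\|\Pi_\ell\mathbf v\|$ has the law of $\|\sum_js_jv_j\Pi_\ell\mathbf e_j\|$. Conditionally on $U$, Khintchine's inequality bounds the $L^p$ norm of the latter by $\sqrt p\,(\sum_j|v_j|^2\|\Pi_\ell\mathbf e_j\|^2)^{1/2}$. Hence, for deterministic $B_j$,
$$\|\Pi_\ell\mathbf e_j\|^2\prec B_j\ \text{ on the support of }\mathbf v\quad\Longrightarrow\quad\|\Pi_\ell\mathbf v\|^2\prec\sum_j|v_j|^2B_j.\tag{6.3}$$

### 6.2. Proof of Theorem 3.4

Take $E=\widehat\lambda_\ell$, and choose $\eta$ by continuity so that $\eta\rho=N^{-1+3\epsilon}$. Then $z\in\mathcal D$ and $|\zeta|^2\gtrsim N^{-2/3+2\epsilon}$.

By Theorem 3.1, $\operatorname{Re}(\zeta^2)=\widehat\lambda_\ell-E_+\le N^{-2/3+\epsilon}$. Therefore $\rho\asymp|\zeta|$, and Section 5.1 gives
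$$|\Omega_\beta(z)-\widehat a_j|\gtrsim|\zeta|+|\widehat a_j-\Omega_\beta(E_+)|.$$
By (5.5) and Lemma 4.5(3),
$$\ell\le\widehat{\mathcal N}(E_+-2|\zeta|^2)\lesssim N|\zeta|^3.$$
Thus $|\zeta|^2\gtrsim(\ell/N)^{2/3}$. Now apply (6.2) and (6.3). ∎

### 6.3. Proof of Theorem 3.3

For $\ell\le k$, take $\zeta=y_\ell+(1+\mathrm i)N^\epsilon\sigma_\ell$ in (6.2). Its conditions hold by (5.7), and $\eta\rho\lesssim N^{-1+3\epsilon}$. We obtain
$$\|\Pi_\ell\mathbf e_j\|^2\prec\frac1{N\big(|\Omega_\beta(E_\ell)-\widehat a_j|+\sigma_\ell\big)^2}.\tag{6.4}$$
This has two consequences.

First, suppose exactly one of the statements $\ell\in S$ and $j\in I$ holds. The comparisons following (4.1) give $\delta_j\lesssim|\Omega_\beta(E_\ell)-\widehat a_j|+\mathbf d$. Hence
$$\|\Pi_\ell\mathbf e_j\|^2\prec\frac1{N\delta_j^2}.\tag{6.5}$$
Second, if $j\in I$, then
$$\|\Pi_\ell\mathbf e_j\|^2\prec y_{\pi_a(j)}.\tag{6.6}$$
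To see this, use the term $\sigma_\ell$ in (6.4) when $y_\ell\le2y_{\pi_a(j)}$, and the other term otherwise.

Let $i,j\in I$ with $y:=y_{\pi_a(i)}\ge y_{\pi_a(j)}$, and put $\sigma=\sigma_{\pi_a(i)}$. We claim that
$$|(\mathcal P_S)_{ij}-\delta_{ij}Z_i|\prec\sigma+\frac1{N\delta_i\delta_j}.\tag{6.7}$$
If $y\le N^{-1/3+\epsilon}$, then (6.6) and $Z_i\lesssim y$ bound the left side by $O_\prec(y)=O_\prec(N^{2\epsilon}\sigma)$. So assume $y>N^{-1/3+\epsilon}$.

By the pigeonhole principle, there is a circle $|\zeta-y|=c'y$, with $c'$ small and $c'\asymp1$, at distance $\gtrsim y$ from every $y_\ell$. Its image $\mathcal C$ in the $z$-plane has length $O(y^2)$. By (5.7), $\mathcal C$ encloses exactly the eigenvalues with labels in
$$S'=\{\ell:|y_\ell-y|<c'y\}.$$

On $\mathcal C$ we have $\Psi\prec\sigma$. For $\eta\ge\sigma y$, this is Theorem 4.2. For $0\le\eta<\sigma y$, compare with $z_0=E+\mathrm i\sigma y$. The spectrum of $Q$ is at distance $\gtrsim y^2\ge\sigma y$ from $E$, so (5.6) gives
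$$\|\Gamma(z)-\Gamma(z_0)\|\lesssim\|\operatorname{Im}\Gamma(z_0)\|\prec\sigma.$$
Also $\|\Theta(z)-\Theta(z_0)\|\lesssim\sigma$. The lower half of $\mathcal C$ follows by taking adjoints.

Since $|\Delta_m|\gtrsim y$ on $\mathcal C$, integrating (6.1) gives
$$(\mathcal P_{S'})_{ij}=\frac1{2\pi\mathrm i\sqrt{\widehat a_i\widehat a_j}}\oint_{\mathcal C}\widehat\Gamma_{ij}\,dz=\frac{\delta_{ij}}{\widehat a_i\Delta_i'(E_{\pi_a(i)})}+O_\prec(\sigma)=\delta_{ij}Z_i+O_\prec(\sigma).$$
The last step uses (5.2) and the derivative form of (4.1).

Now write $\mathcal P_S=\mathcal P_{S'}-\mathcal P_{S'\setminus S}+\mathcal P_{S\setminus S'}$. By (6.5), each label in $S'\setminus S$ contributes $O_\prec((N\delta_i\delta_j)^{-1})$. For $\ell\in S\setminus S'$, (6.4) and (6.6) give
$$|\widehat{\mathbf u}_\ell(i)\widehat{\mathbf u}_\ell(j)|\prec N^{-1/2}y^{-1}\cdot y^{1/2}\asymp\sigma.$$
This proves (6.7).

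Finally, split $\mathbf v=\mathbf v'+\mathbf v''$, where $\mathbf v'$ is its restriction to $I$. By (6.7),
$$\big|\|\mathcal P_S\mathbf v'\|^2-Z\big|\prec\mathcal R':=\sum_{i\in I}|v_i|^2\Big(\sigma_{\pi_a(i)}+\frac1{N\delta_i^2}\Big).$$
By (6.3) and (6.5),
$$\|\mathcal P_S\mathbf v''\|^2\prec\mathcal R'':=\sum_{i\notin I}\frac{|v_i|^2}{N\delta_i^2}.$$
Cauchy–Schwarz bounds the cross term by $O_\prec(\sqrt{Z\mathcal R''}+\mathcal R'+\mathcal R'')$. This proves the theorem. ∎
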